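\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\Gamma}
\newcommand{\Aut}{\operatorname{Aut}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the fibered Tukia theorem for nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give one short proof of two theorems of Dymarz, Fisher and Xie: the Tukia theorem for Carnot groups and its fibered version for diagonal Heintze pairs. Beyond the differentiability and compactness of the maps involved, the analysis consists of H\"older's inequality and Lebesgue's differentiation theorem. The proof also covers one-dimensional fibers, and shows that a single character gives the similarity ratios on all fibers.
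\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a simpler proof of the two conjugation theorems of Dymarz, Fisher and Xie \cite{DFX23}. The first of them concerns Carnot groups.

Let $N$ be a Carnot group and $\hat N=N\cup\{\infty\}$. A \emph{uniform quasiconformal group} of $\hat N$ is a group of homeomorphisms that are all $K$-quasiconformal for one $K$. \emph{Conformal} means $1$-quasiconformal.

\begin{theorem}[{\cite[Theorem 1.1]{DFX23}}]\label{tukia}
Every Carnot group $N$ of dimension at least two carries a left invariant Carnot-Carath\'eodory metric $d_0$ for which the following holds. Whenever a uniform quasiconformal group $G$ of $\hat N$ acts cocompactly on distinct triples, there is a quasiconformal map $f$ of $\hat N$ such that every element of $fGf^{-1}$ is conformal for $d_0$.
\end{theorem}

For $N=\R^n$ this is due to Tukia \cite{T86}, following work of Sullivan \cite{S78}, and for Heisenberg groups it is due to Chow \cite{Ch96}. The exclusion of $N=\R$ is implicit in \cite{DFX23}, whose conformal structures need a first layer of dimension at least two. See \cite[Corollary 1.2]{DFX23} and \cite{GSWW26} for applications to quasi-actions.

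The second theorem concerns a \emph{diagonal Heintze pair} $(N,D)$. Here $N$ is a simply connected nilpotent Lie group, and $D$ is a diagonalizable derivation of its Lie algebra with positive eigenvalues. We equip $N$ with a $D$-homogeneous distance $d$. The pair has a \emph{preserved subgroup sequence} $1=N_0<\cdots<N_s=N$, recalled in Section \ref{heintze}. Each quotient $C_i=N_i/N_{i-1}$ is a Carnot group, on whose first layer $D$ acts as a scalar $\alpha_i$. A biLipschitz map $f$ of $N$ permutes the left cosets of every $N_i$. So for each $x\in N$ it has \emph{fiber maps}
\[
 f_{i,x}:C_i\to C_i,\qquad f_{i,x}(nN_{i-1})=f(x)^{-1}f(xn)N_{i-1}.
\]
A bijection $f$ of $N$ is a \emph{$K$-quasisimilarity} if for some $C>0$ all the ratios $d(fx,fy)/d(x,y)$ lie in $[C/K,CK]$. A \emph{uniform quasisimilarity group} is a group of $K$-quasisimilarities for one $K$.

\begin{theorem}\label{fibered}
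Let $(N,D)$ be a diagonal Heintze pair, and let $\G$ be a uniform quasisimilarity group of $N$ acting cocompactly on distinct pairs. Then there are a biLipschitz map $F_0$ of $N$, left invariant Carnot-Carath\'eodory metrics $d_i$ on $C_i$ for $1\le i\le s$, and a homomorphism $\lambda:\G\to\R_{>0}$ such that
\[
 (F_0\,g\,F_0^{-1})_{i,x}:(C_i,d_i)\to(C_i,d_i)
\]
is a similarity of ratio $\lambda(g)^{\alpha_i}$ for all $g\in\G$, all $x\in N$ and all $i$.
\end{theorem}

This contains \cite[Theorem 1.3]{DFX23}, which treats the indices with $\dim C_i\ge2$ and makes no assertion about the ratios. Abelian $N$ had been treated by Dymarz \cite{D10}, and $N=\R$, without cocompactness, by Farb and Mosher \cite{FM99}. For Carnot-by-Carnot groups, one-dimensional fibers are handled in \cite{DFX25} under an amenability hypothesis when needed. Deng and Ni \cite{DN26} recently showed that the closure of a group $\G$ as above is always amenable. We do not use these results.

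The proof in \cite{DFX23} follows Tukia's. It builds an invariant measurable conformal structure from circumcenters in a symmetric space and zooms in at a point of approximate continuity. It must then show that the limit maps are conformal. This takes a characterization of conformal maps by capacities of rings, and a reverse H\"older inequality to control the images of small sets. Both theorems are finished with the Liouville theorem of Cowling and Ottazzi \cite{CO15}.

We keep Tukia's zooming and remove all of these other steps. Let $Af$ be the horizontal derivative of $f$, normalized by the Jacobian. In place of a conformal structure we use the norms
\[
 \varphi(x,v)=\operatorname*{ess\,sup}_{k\in G}|Ak(x)v|.
\]
We never use that $\varphi$ is invariant, only the inequality $|Ak(x)v|\le\varphi(x,v)$. Its left side is measured in a \emph{fixed} Euclidean norm, and its right side depends only on the point of the \emph{domain}. So the images of small sets play no role, and H\"older's inequality carries the bound to the limit. In the limit it says that the normalized derivatives of the conjugated group do not expand one fixed norm. Since a group contains inverses, they preserve that norm. The same device applied to Jacobians replaces the Liouville theorem. One zoom treats all fibers at once.

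Several ingredients are borrowed. Taking a supremum of norms is the classical way to make a bounded linear group isometric. Lemma \ref{semi} is a form of the classical lower semicontinuity of dilatation (see \cite{R89}). Differentiation along the fibers comes from \cite{D10,DFX23}, and the choice of $d_0$ comes from \cite[Lemma 2.3]{DFX23}. The background facts quoted in Section \ref{preli} are also used in \cite{DFX23}.

\section{Preliminaries}\label{preli}

We write $o$ for the identity element, $L_x$ for left translation, and $|E|$ for Haar measure.

\subsection{Carnot groups}\label{carnot}

Let $N$ be a Carnot group with first layer $V_1$ and dilations $\delta_t$. An inner product on $V_1$ defines a left invariant Carnot-Carath\'eodory metric. A Lipschitz curve for this metric is horizontal, and it has the same length as its image under the abelianization map $N\to V_1$. Every horizontal curve is a uniform limit of \emph{polygons} of no greater length, a polygon being a concatenation of segments $t\mapsto x\exp(tv)$ with $v\in V_1$.

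Let $\Aut_g(N)$ be the group of automorphisms that commute with the dilations. A map $f$ is \emph{Pansu differentiable} at $x$ if $\delta_{1/t}L_{f(x)}^{-1}fL_x\delta_t$ converges locally uniformly, as $t\to0$, to some $Pf(x)\in\Aut_g(N)$. BiLipschitz maps of $N$ are Pansu differentiable a.e.\ \cite{P89}.

Suppose $\dim N\ge2$. As usual, a homeomorphism $f$ of $\hat N$ is \emph{quasiconformal} if its dilatation
\[
 K(f,x)=\limsup_{r\to0}\frac{\max_{d(x,y)=r}d(fx,fy)}{\min_{d(x,y)=r}d(fx,fy)}
\]
is bounded on $N\cap f^{-1}(N)$. It is \emph{$K$-quasiconformal} if in addition $K(f,x)\le K$ a.e. We need two standard facts.

\begin{itemize}
\item[(Q1)] Quasiconformal maps form a group. Each such map $f$ is Pansu differentiable a.e., satisfies $|f(E)|=\int_E|\det Pf|$, and for each $v\in V_1$ is absolutely continuous along almost every line $t\mapsto x\exp(tv)$ \cite{P89,MM95,HKST01}. At almost every point, $K(f,x)$ is the ratio of the largest to the smallest singular value of $Pf(x)|_{V_1}$ \cite[Lemma 3.3]{CC06}.
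\item[(Q2)] If $K$-quasiconformal maps $f_j$ send a fixed triple into a compact set of distinct triples, then a subsequence converges uniformly on $\hat N$ to a quasiconformal map, and the inverses converge to its inverse. (Such maps are uniformly quasi-M\"obius on the Loewner space $\hat N$ \cite{HK98,HKST01,LS15}, so \cite[Section 2]{BK02} applies.)
\end{itemize}

\subsection{Diagonal Heintze pairs}\label{heintze}

Let $(N,D)$ be a diagonal Heintze pair. Put $\delta_t=e^{(\log t)D}$ and $Q=\operatorname{tr}D$. A \emph{$D$-homogeneous distance} is a left invariant distance that induces the topology and satisfies $d(\delta_tx,\delta_ty)=t\,d(x,y)$. One exists once $D$ is scaled to have eigenvalues at least $1$ \cite{HS90}, and any two are biLipschitz equivalent. We have $|\delta_tE|=t^Q|E|$. Hence spheres are null sets, and Haar measure is doubling, so Lebesgue's differentiation theorem holds.

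The preserved subgroup sequence is obtained by taking the subgroup generated by the lowest eigenspace of $D$, then its successive normalizers, and repeating this in each quotient that is not of Carnot type; see \cite[Section 5.1]{DFX23}. We use only the properties needed to state Theorem \ref{fibered}:
\begin{itemize}
\item the $N_i$ are closed, connected and $\delta_t$-invariant, and $N_{i-1}\triangleleft N_i$;
\item $C_i$ is a Carnot group, on which $D$ induces $\alpha_i$ times the Carnot derivation;
\item every biLipschitz map of $N$ permutes the left cosets of each $N_i$ \cite{CP17,CPS17}.
\end{itemize}

Let $H_i$ be the first layer of $C_i$, with a reference Euclidean norm $|\cdot|$. The distance between cosets of $N_{i-1}$ in $N_i$ is a homogeneous distance on $C_i$. It is therefore comparable to the power $1/\alpha_i$ of the Carnot-Carath\'eodory metric. So if $f$ changes distances by factors in $[a,b]$, then its fiber maps change Carnot-Carath\'eodory distances by factors in $[a^{\alpha_i}/M_0,\,M_0b^{\alpha_i}]$, with $M_0$ independent of $f$. For $n\in N_i$ with image $\bar n\in C_i$, the definition gives
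\begin{equation}\label{cocycle}
 (fg)_{i,x}=f_{i,g(x)}\circ g_{i,x},\qquad
 f_{i,xn}(c)=f_{i,x}(\bar n)^{-1}f_{i,x}(\bar nc).
\end{equation}

In Malcev coordinates $N=\Sigma\cdot N_i$ is a product, both as a manifold and as a measure space \cite[Theorem 1.2.12]{CG90}. By the second formula in \eqref{cocycle} and Fubini's theorem, $f_{i,x}$ is Pansu differentiable at $o$ for a.e.\ $x\in N$.

Let $\pi:N_i\to C_i\to H_i$ be the quotient map followed by abelianization. Extend it continuously to $N$ by $\pi(\sigma n)=\pi(n)$ for $\sigma\in\Sigma$. Then $\pi(xn)=\pi(x)+\pi(n)$ for $x\in N$ and $n\in N_i$, and so
\begin{equation}\label{proj}
 \pi f(xn)-\pi f(x)=\pi\big(f_{i,x}(\bar n)\big).
\end{equation}

\subsection{The normalized derivative}

We treat two cases together.
\begin{itemize}
\item[(QC)] $N$ is a Carnot group with $\dim N\ge2$, and $D$ is its Carnot derivation, so $s=1$ and $\alpha_1=1$. The \emph{admissible} maps are the quasiconformal maps of $\hat N$. \emph{Uniform} means uniform quasiconformal, and \emph{cocompact} refers to distinct triples.
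\item[(BL)] $(N,D)$ is any diagonal Heintze pair. The \emph{admissible} maps are the biLipschitz bijections of $N$. \emph{Uniform} means uniform quasisimilarity, and \emph{cocompact} refers to distinct pairs.
\end{itemize}
Put $U_f=N\cap f^{-1}(N)$. We write $f_j\to f$ for uniform convergence on compact subsets of $U_f$. Admissible maps preserve null sets and have a Jacobian $J_f>0$, with $|f(E)|=\int_EJ_f$.

Fix $i$, and write $H=H_i$ and $\alpha=\alpha_i$. For a.e.\ $x$ define elements of $GL(H)$ by
\[
 \partial f(x)=P(f_{i,x})(o)|_H,\qquad Af(x)=J_f(x)^{-\alpha/Q}\,\partial f(x).
\]
In case (QC) this means $\partial f(x)=Pf(x)|_{V_1}$ and $J_f=|\det Pf|$. We record three properties.

\begin{itemize}
\item[(A1)] The chain rule holds a.e.\ for $\partial$ and $J$, so $A(fg)(x)=Af(gx)\,Ag(x)$. Left translations have $\partial=I$ and $J=1$, while $\delta_t$ has $\partial=t^\alpha I$ and $J=t^Q$. All these maps have $A=I$.
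\item[(A2)] For a uniform group there is $M$ such that each element $f$ satisfies $|v|/M\le|Af(x)v|\le M|v|$ for a.e.\ $x$ and all $v\in H$.
\item[(A3)] For $v\in H$ choose a lift $\tilde v$ to the Lie algebra of $N_i$, and let $X_v$ be the corresponding left invariant vector field on $N$. Then $X_v(\pi f)=\partial f\,v$ as distributions on $U_f$.
\end{itemize}

For (A2) in case (QC), note that $J_f^{1/Q}$ lies between the extreme singular values of $\partial f$. In case (BL), a $K$-quasisimilarity with constant $C$ has $J_f$ comparable to $C^Q$ and $|\partial f\,v|$ comparable to $C^\alpha|v|$.

For (A3), note that $\pi f$ is absolutely continuous along almost every line $t\mapsto x\exp(t\tilde v)$. This follows from (Q1) in case (QC), and from \eqref{proj} in case (BL). By \eqref{proj} its derivative along these lines is $\partial f\,v$ a.e. This function is locally integrable, being bounded by a multiple of $J_f^{\alpha/Q}$.

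\section{Lemmas on limits of admissible maps}

This section contains the analysis needed for both theorems. The lemmas hold in both cases (QC) and (BL).

\begin{lemma}\label{weak}
Let $f_j\to f$ be admissible maps. Then $\partial f_j\to\partial f$ as distributions on $U_f$, and $\int_BJ_{f_j}\to\int_BJ_f$ for every closed ball $B\subset U_f$.
\end{lemma}

\begin{proof}
The first claim follows from (A3), since $\pi f_j\to\pi f$ locally uniformly.

For large $j$ the sets $f_j(B)$ lie in one compact subset of $N$. A point outside $f(B)$ is eventually outside $f_j(B)$. If $x$ is interior to $B$, then a small connected neighborhood of $f(x)$ eventually contains $f_j(x)$ and misses the boundary of $f_j(B)$, so it lies in $f_j(B)$. The boundary of $f(B)$ is null, so $|f_j(B)|\to|f(B)|$ by dominated convergence.
\end{proof}

In the next two lemmas $v\in H$ is fixed, and $c_j:N\to[0,\infty)$ are uniformly bounded functions that converge in $L^1_{\rm loc}$ to a constant $c$.

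\begin{lemma}\label{semi}
Let $f_j\to f$ be admissible maps.
\begin{enumerate}
\item If $|Af_j\,v|\le c_j$ a.e.\ for all $j$, then $|Af\,v|\le c$ a.e.
\item If $J_{f_j}\ge c_j$ a.e.\ for all $j$, then $J_f\ge c$ a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\theta=\alpha/Q\le1$. If $\theta=1$, then $N=\R$ and $A=\pm1$ for every map, so the claim is trivial. Suppose $\theta<1$, and let $B\subset U_f$ be a closed ball. The $L^1$ norm is lower semicontinuous under convergence of distributions. Lemma \ref{weak} and H\"older's inequality therefore give
\begin{align*}
 \int_B|\partial f\,v|\le\liminf_j\int_Bc_jJ_{f_j}^\theta
 &\le\lim_j\Big(\int_Bc_j^{1/(1-\theta)}\Big)^{1-\theta}\Big(\int_BJ_{f_j}\Big)^\theta\\
 &=c\,|B|^{1-\theta}\Big(\int_BJ_f\Big)^\theta.
\end{align*}
Divide by $|B|$ and shrink $B$ to a Lebesgue point. This gives $|\partial f\,v|\le cJ_f^\theta$ a.e.

(2) By Lemma \ref{weak}, $\int_BJ_f\ge c|B|$ for every such ball.
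\end{proof}

A \emph{zoom at $p\in N$} is a sequence $z_j=L_p\delta_{r_j}$ with $r_j\to0$. If $p$ is a Lebesgue point of a function $u$, then $u\circ z_j\to u(p)$ in $L^1_{\rm loc}$.

\begin{lemma}\label{zoom}
Let $k$ be admissible. Almost every $p\in N$ has the following property. Let $z_j$ be a zoom at $p$, and let $g_j,\tilde g$ be admissible maps with $z_j^{-1}g_jz_j\to\tilde g$.
\begin{enumerate}
\item If $|A(kg_j)(z_jx)\,v|\le c_j(x)$ a.e.\ for all $j$, then $|Ak(p)\,A\tilde g(x)\,v|\le c$ a.e.
\item If $J_{kg_j}(z_jx)\ge c_j(x)$ a.e.\ for all $j$, then $J_k(p)\,J_{\tilde g}(x)\ge c$ a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $k_j=\delta_{1/r_j}L_{k(p)}^{-1}kz_j$. We claim that a subsequence converges, locally uniformly on $N$, to an admissible map $k_\infty$ with $k_\infty(N)=N$ and
\[
 \partial k_\infty=\partial k(p),\qquad J_{k_\infty}=J_k(p)\qquad\text{a.e.}
\]
In case (QC), take $p\in U_k$ to be a point of Pansu differentiability, and $k_\infty=Pk(p)$. In case (BL), take $p$ to be a Lebesgue point of $\partial k$ and $J_k$. The maps $k_j$ fix $o$ and are uniformly biLipschitz, so a subsequence has a biLipschitz limit $k_\infty$. Since $\partial k_j=\partial k\circ z_j$ and $J_{k_j}=J_k\circ z_j$, Lemma \ref{weak} proves the claim.

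Now consider
\[
 f_j=k_j\circ(z_j^{-1}g_jz_j)=\delta_{1/r_j}L_{k(p)}^{-1}\circ(kg_j)\circ z_j.
\]
By (A1) we have $Af_j=A(kg_j)\circ z_j$ and $J_{f_j}=J_{kg_j}\circ z_j$. Along the subsequence, $f_j\to f=k_\infty\tilde g$, and this map has $Af=Ak(p)\,A\tilde g$ and $J_f=J_k(p)J_{\tilde g}$. Apply Lemma \ref{semi}.
\end{proof}

\begin{definition}
Let $G$ be a group of admissible maps. An admissible map $F$ is a \emph{limit of $G$ at $p$} if there are a zoom $z_j$ at $p$ and elements $h_j\in G$ such that $(h_jz_j)^{\pm1}$ converges to $F^{\pm1}$. The convergence is uniform on $\hat N$ in case (QC), and locally uniform on $N$ in case (BL).
\end{definition}

In this situation we put, for $g\in G$,
\begin{equation}\label{conj}
 g_j=h_j^{-1}gh_j\in G,\qquad \tilde g=F^{-1}gF,\qquad\text{so that}\qquad z_j^{-1}g_jz_j\to\tilde g.
\end{equation}
The next lemma is the only place where cocompactness is used.

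\begin{lemma}\label{exists}
A uniform cocompact group has a limit at every $p\in N$.
\end{lemma}

\begin{proof}
Fix a zoom $z_j$ at $p$, and a distinct triple (respectively pair) $T$. Choose $h_j$ in the group so that $h_jz_j(T)$ stays in a compact set of distinct triples (respectively pairs). In case (QC), apply (Q2). In case (BL), the $K$-quasisimilarities $h_jz_j$ are uniformly biLipschitz and bounded on $T$, so the Arzel\`a-Ascoli theorem applies to them and to their inverses.
\end{proof}

\section{The Tukia theorem for Carnot groups}

In this section we produce an invariant norm, in both cases (QC) and (BL), and deduce Theorem \ref{tukia}.

\subsection{Existence of an invariant norm}

\begin{Prop}\label{norm}
Let $G$ be a uniform group of admissible maps. For a.e.\ $p\in N$ there is a norm $\|\cdot\|$ on $H$ with the following property. If $F$ is a limit of $G$ at $p$ and $g\in G$, then $A(F^{-1}gF)(x)$ is an isometry of $\|\cdot\|$ for a.e.\ $x$.
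\end{Prop}

\begin{proof}
As $L^1_{\rm loc}$ is separable, there is a countable set $G_0\subset G$ such that each $A\gamma$ with $\gamma\in G$ is an a.e.\ limit of functions $Ak$ with $k\in G_0$. Put
\[
 \varphi(x,v)=\sup_{k\in G_0}|Ak(x)v|.
\]
By (A2), for a.e.\ $x$ this is a norm on $H$ bounded by $M|v|$. For every $\gamma\in G$,
\begin{equation}\label{upper}
 |A\gamma(x)v|\le\varphi(x,v)\qquad\text{for a.e.\ }x.
\end{equation}
Fix a countable dense set $H_0\subset H$. For a.e.\ $p$, the function $\|\cdot\|=\varphi(p,\cdot)$ is a norm, Lemma \ref{zoom} holds at $p$ for all $k\in G_0$, and $p$ is a Lebesgue point of $\varphi(\cdot,v)$ for all $v\in H_0$.

Let $F$ be a limit at such a point, and use the notation \eqref{conj}. Take $k\in G_0$ and $v\in H_0$. Since $kg_j\in G$, inequality \eqref{upper} is the hypothesis of Lemma \ref{zoom}(1), with $c_j(x)=\varphi(z_jx,v)$ and $c=\|v\|$. Hence
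\[
 |Ak(p)\,A\tilde g(x)\,v|\le\|v\|\qquad\text{for a.e.\ }x.
\]
Taking the supremum over $k\in G_0$ gives $\|A\tilde g(x)v\|\le\|v\|$. For a.e.\ $x$ this holds for all $v\in H_0$, and so for all $v\in H$. The same is true for $g^{-1}$. Since $A\tilde g^{-1}(\tilde gx)\,A\tilde g(x)=I$ a.e., equality holds.
\end{proof}

\subsection{Conjugating to a conformal group}

\begin{proof}[\bf Proof of Theorem \ref{tukia}]
The group $\Aut_g(N)$ is real algebraic, so it has finitely many components. It therefore has a compact subgroup $K_0$ that contains a conjugate of every compact subgroup \cite[Chapter XV]{Ho65}. Let $d_0$ be the metric defined by a $K_0$-invariant inner product on $V_1$. It does not depend on $G$.

Lemma \ref{exists} and Proposition \ref{norm} give a quasiconformal map $F$ and a norm $\|\cdot\|$ on $V_1$. Let $K_1$ be the group of elements of $\Aut_g(N)$ that preserve this norm. It is compact, because $V_1$ generates the Lie algebra. For $g\in G$ and a.e.\ $x$, the Pansu differential of $F^{-1}gF$ at $x$ is a dilation composed with an element of $K_1$.

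Choose $\Phi\in\Aut_g(N)$ with $\Phi K_1\Phi^{-1}\subset K_0$, and put $f=\Phi F^{-1}$. Then $fgf^{-1}$ is quasiconformal, and its Pansu differential is a.e.\ a similarity of $d_0$. By (Q1) it is conformal for $d_0$.
\end{proof}

\section{The fibered Tukia theorem}

In this section we prove Theorem \ref{fibered}, so we are in case (BL). Proposition \ref{norm} already makes the fiber derivatives conformal. It remains to show that their scale is constant.

\subsection{The Jacobians are constant}

\begin{Prop}\label{jacobian}
Let $\G$ be a uniform quasisimilarity group of $N$. For a.e.\ $p\in N$ the following holds. If $F$ is a limit of $\G$ at $p$ and $g\in\G$, then the Jacobian of $F^{-1}gF$ is a.e.\ constant.
\end{Prop}

\begin{proof}
For a distinct pair $w=(y,y')$ put $\ell(w)=d(y,y')^Q$. Choose a countable set $\G_0\subset\G$ such that the pairs $(k,J_k)$, $k\in\G_0$, are dense among the pairs $(\gamma,J_\gamma)$, $\gamma\in\G$, in the separable space $C(N,N)\times L^1_{\rm loc}$. Put
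\[
 \psi(x,w)=\inf_{k\in\G_0}\frac{J_k(x)}{\ell(kw)}.
\]
Off a null set of $x$, we have $K^{-2Q}\le\ell(w)\psi(x,w)\le K^{2Q}$ for all $w$. For every $\gamma\in\G$ and every $w$,
\begin{equation}\label{lower}
 J_\gamma(x)\ge\psi(x,w)\,\ell(\gamma w)\qquad\text{for a.e.\ }x.
\end{equation}
For $\gamma\in\G$ the triangle inequality gives
\[
 \left|\frac{d(\gamma y_1,\gamma y_1')}{d(\gamma y,\gamma y')}-1\right|
 \le K^2\,\frac{d(y,y_1)+d(y',y_1')}{d(y,y')},
\]
so the functions $\psi(x,\cdot)$ are equicontinuous. Using a countable dense set of pairs, we see that a.e.\ $p$ is a Lebesgue point of $\psi(\cdot,w)$ for \emph{all} $w$. Take such a $p$, outside the null set above, at which Lemma \ref{zoom} holds for all $k\in\G_0$.

Let $F$ be a limit at $p$, and use the notation \eqref{conj}. The maps $g_j$ are uniformly biLipschitz, being conjugates of $g$ by $K$-quasisimilarities. Also $g_j(p)=z_j\big(z_j^{-1}g_jz_j(o)\big)\to p$. After passing to a subsequence, we may assume that $g_j^{\pm1}\to g_\infty^{\pm1}$ for a biLipschitz map $g_\infty$.

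Fix $w$ and $k\in\G_0$. By \eqref{lower}, Lemma \ref{zoom}(2) applies with $c_j(x)=\psi(z_jx,w)\,\ell(kg_jw)$. It gives
\[
 J_k(p)\,J_{\tilde g}(x)\ge\psi(p,w)\,\ell(kg_\infty w)\qquad\text{for a.e.\ }x.
\]
Divide by $\ell(kg_\infty w)$ and take the infimum over $k\in\G_0$. We obtain
\[
 J_{\tilde g}\ge\kappa:=\frac{\psi(p,w)}{\psi(p,g_\infty w)}\qquad\text{a.e.}
\]
The same argument, with $g^{-1}$ in place of $g$ and $g_\infty w$ in place of $w$, gives $J_{\tilde g^{-1}}\ge1/\kappa$ a.e. Since $J_{\tilde g^{-1}}(\tilde gx)\,J_{\tilde g}(x)=1$ a.e., we conclude that $J_{\tilde g}=\kappa$ a.e.
\end{proof}

\subsection{Conjugating to similarities on the fibers}

\begin{proof}[\bf Proof of Theorem \ref{fibered}]
Choose $p$ at which Proposition \ref{jacobian} holds, and at which Proposition \ref{norm} holds for every $i$. By Lemma \ref{exists}, $\G$ has a limit $F$ at $p$. Put $F_0=F^{-1}$, and for $g\in\G$ put $\tilde g=F_0gF_0^{-1}$. The constant $\lambda(g)=J_{\tilde g}^{1/Q}$ defines a homomorphism, by the chain rule.

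Fix $i$. The linear isometries of the norm on $H_i$ from Proposition \ref{norm} form a compact group, so they preserve a Euclidean norm $|\cdot|_i$. Let $d_i$ be the corresponding metric on $C_i$, and put $L=\lambda(g)^{\alpha_i}$. Then for a.e.\ $x$ and all $v\in H_i$,
\[
 |\partial\tilde g(x)v|_i=L|v|_i.
\]
By (A3) and the continuity of $\pi\tilde g$, the map $t\mapsto\pi\tilde g(y\exp t\tilde v)$ is $L|v|_i$-Lipschitz for \emph{every} $y\in N$.

Now let $x\in N$ and $n\in N_i$. The curve $t\mapsto\tilde g_{i,x}(\bar n\exp tv)$ is Lipschitz for $d_i$. By \eqref{proj}, its projection to $H_i$ is a translate of $t\mapsto\pi\tilde g(xn\exp t\tilde v)$, so its speed is at most $L|v|_i$. Thus $\tilde g_{i,x}$ multiplies the length of each polygon by at most $L$. By Section \ref{carnot} it is $L$-Lipschitz for $d_i$.

The inverse of $\tilde g_{i,x}$ is a fiber map of $\tilde g^{-1}$, by \eqref{cocycle}, so it is $L^{-1}$-Lipschitz. Hence $\tilde g_{i,x}$ is a similarity of ratio $L$.
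\end{proof}

\end{document}
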